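\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ba}{\mathbf a}
\newcommand{\ii}{\mathrm i}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Toda systems of types $C$ and $B$]{An elementary proof of the classification of solutions to Toda systems of types $C$ and $B$ with singular sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Nie's theorem that the solutions to the Toda systems of types $C$ and $B$ with one singular source are parametrized by a subgroup $AN_\Gamma$ of the complex symplectic or orthogonal group. The type $A$ classification of Lin, Wei and Ye is proved along the way. One inequality for a logarithmic potential shows that the holomorphic curve of a solution is a finite sum of powers of $z$, and its Wronskian then forces it to be a monomial curve. Types $C$ and $B$ follow because the Gram--Schmidt process commutes with the involution that defines the two groups.
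\end{abstract}

\maketitle

\section{Introduction}

Let $(a_{ij})$ be the Cartan matrix of a complex simple Lie algebra of rank $n$. Its Toda system on $\R^2=\C$, with singular sources at the origin, is
\begin{equation}\label{toda}
\begin{cases}
\displaystyle \Delta u_i+4\sum_{j=1}^n a_{ij}e^{u_j}=4\pi\gamma_i\delta_0, & \gamma_i>-1,\\[2mm]
\displaystyle \int_{\R^2}e^{u_i}\,dx<\infty, & 1\le i\le n.
\end{cases}
\end{equation}
The $u_i$ are real, locally integrable, and smooth on $\C^*=\C\setminus\{0\}$ (see Remark \ref{reg}), and $\Delta=4\partial_z\partial_{\bar z}$. In type $A_n$ the nonzero entries of the Cartan matrix are $a_{ii}=2$ and $a_{i,i\pm1}=-1$. For $n\ge2$, type $C_n$ is obtained by changing $a_{n,n-1}$ to $-2$, and type $B_n$ by changing $a_{n-1,n}$ to $-2$.

Without sources, the solutions were classified by Chen and Li \cite{CL} for $A_1$ and by Jost and Wang \cite{JW} for $A_n$. Lin, Wei and Ye \cite{LWY} treated $A_n$ with sources. They estimate the derivatives of a solution at $0$ and $\infty$, use the estimates to determine its $W$-symmetries, and solve the resulting ordinary differential equation. Nie \cite{Nie} deduced the cases $C_n$ and $B_n$ from their theorem, by means of identities among the minors of symplectic and orthogonal matrices and orthogonality relations for iterated integrals.

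Two later proofs cover all simple Lie algebras. That of Lin, Nie and Wei \cite{LNW} (see also \cite{KLNW}) rests on $W$-symmetries and the Drinfeld--Sokolov gauge. That of Li, Mu, Nie, Shi, Wei and Xu \cite{LMN} extends a curve in the flag variety across the punctures by counting zeros, and then applies the Drinfeld--Sokolov normal form. The use of value distribution theory for Toda systems goes back to Eremenko \cite{E}. It was developed on $\C^*$ by Mu \cite{Mu} and Zhao \cite{Z}; we know Mu's thesis through the accounts in \cite{LMN,Z}.

We state the type $A$ result first, since it supplies the formulas. In $SL(k,\C)$, let $\tilde A$ be the group of positive diagonal matrices and $\tilde N$ the group of unipotent lower-triangular matrices. Given $\gamma_1,\dots,\gamma_{k-1}>-1$, put $\mu_i=\gamma_i+1$ and
\[
\tilde N_\Gamma=\{(c_{ij})\in\tilde N \mid c_{ij}=0\text{ if }i>j\text{ and }\gamma_j+\dots+\gamma_{i-1}\notin\Z\}.
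\]
On the universal cover $\Omega$ of $\C^*$, define $\Phi:\Omega\to\tilde N$ by
\begin{equation}\label{Phi}
\Phi_{ij}(z)=\prod_{l=j}^{i-1}\frac{z^{\mu_l}}{\mu_l+\dots+\mu_{i-1}},\qquad 1\le j<i\le k.
\end{equation}
For $B\in\tilde A\tilde N$, let $R_i$ be the leading principal $i\times i$ minor of $(B\Phi)^\dag(B\Phi)$, where $\dag$ is the conjugate transpose and $R_0=1$. Set
\begin{equation}\label{uB}
u_i^B=2\gamma_i\log|z|+\log\frac{R_{i-1}R_{i+1}}{R_i^2},\qquad 1\le i\le k-1.
\end{equation}

\begin{theorem}[\cite{LWY}]\label{thmA}
The map $B\mapsto u^B$ is a bijection from $\tilde A\tilde N_\Gamma$ onto the set of solutions to \eqref{toda} of type $A_{k-1}$.
\end{theorem}

For type $C_n$ put $k=2n$ and $\epsilon=0$. For type $B_n$ put $k=2n+1$ and $\epsilon=1$. Extend $\gamma_1,\dots,\gamma_n$ to $\gamma_1,\dots,\gamma_{k-1}$ by
\begin{equation}\label{symgamma}
\gamma_{k-i}=\gamma_i .
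\end{equation}
Let $J$ be the $k\times k$ matrix whose nonzero entries are $J_{i,k+1-i}=(-1)^{i-1}$, and let
\[
G=\{g\in SL(k,\C)\mid g^tJg=J\}.
\]
This is $Sp(2n,\C)$ in type $C_n$ and $SO(2n+1,\C)$ in type $B_n$. Its Iwasawa decomposition is $G=KAN$, with $K=G\cap SU(k)$, $A=G\cap\tilde A\cong\R_+^n$ and $N=G\cap\tilde N$. Our purpose is to give a simple proof of the main theorem of \cite{Nie}.

\begin{theorem}[{\cite[Theorem 1.7]{Nie}}]\label{main}
The solutions to \eqref{toda} of type $C_n$ or $B_n$ are in bijection with $AN_\Gamma$, where $N_\Gamma$ is the subgroup $N\cap\tilde N_\Gamma$ of $N$. The solution attached to $\Lambda\in A$ and $C\in N_\Gamma$ is
\begin{equation}\label{formula}
u_i=u_i^{\Lambda C}-\epsilon\,\delta_{in}\log2,\qquad 1\le i\le n.
\end{equation}
If all the $\gamma_i$ are integers, then $N_\Gamma=N$ and the solution space has dimension $2n^2+n$.
\end{theorem}

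We prove both theorems without using any earlier classification or any theorem on the behavior of solutions at a puncture. The saving comes at two places. First, Lemmas \ref{growth} and \ref{wronski} find the holomorphic curve of a solution directly. They replace the derivative estimates, $W$-symmetries, normal forms and zero counting of the proofs above. Second, Proposition \ref{equiv} shows that $B\mapsto u^B$ commutes with the symmetry of the Dynkin diagram. It replaces the work on minors and iterated integrals in \cite[Sections 3 and 5]{Nie}.

Several ingredients are borrowed. Lemma \ref{curve} is classical (see \cite{LS} and \cite[Section 3]{JW}), and we include its proof. Diagonalizing the monodromy is the starting point of \cite{MSSX,Z}. Comparison with a logarithmic potential is familiar from \cite{CL}, and the Wronskian is used to control a common factor in \cite{Z}. For integer exponents, Lemma \ref{wronski} is a theorem of Hermoso and Alc\'azar \cite[Theorem 18]{HA}. The matrix $\Phi$ consists of the iterated integrals of \cite{LS}, in the form used in \cite{KLNW}. The matrix $J$, the reduction to type $A$, and the description of $N_\Gamma$ as a centralizer are taken from \cite{Nie}.

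Section \ref{secA} proves Theorem \ref{thmA}. Section \ref{secred} identifies solutions of types $C$ and $B$ with symmetric solutions of type $A$, and Section \ref{secsym} finds the symmetric ones. Section \ref{secN} describes $N_\Gamma$ by roots and completes the proof. The appendix contains an example.

\begin{remark}\label{reg}
Smoothness on $\C^*$ is automatic for distributional solutions. Indeed, by \cite{BM}, if $\Delta v\in L^1$ on a disc then $e^{|v|}\in L^p_{\rm loc}$ there for every $p<\infty$, and elliptic regularity then applies to \eqref{toda}.
\end{remark}

\begin{remark}
Like \cite{Nie}, and unlike \cite{LNW,LMN}, we pass through type $A$. We make no claim about types $D$, $E$ and $F$.
\end{remark}

\section{The $A$ case using Wronskians}\label{secA}

In this section $(a_{ij})$ is of type $A_{k-1}$. Away from the origin the system reads
\begin{equation}\label{local}
u_{i,z\bar z}+\sum_{j=1}^{k-1}a_{ij}e^{u_j}=0,\qquad 1\le i\le k-1.
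\end{equation}
We encode $u=(u_i)$ in the unique matrix
\[
D=D(u)=\diag(d_1,\dots,d_k)\in\tilde A\quad\text{with}\quad d_{i+1}/d_i=e^{u_i}.
\]
Let $e_i$ be the standard basis vectors and $E_{ij}$ the matrix units, and put $E=\sum_iE_{i+1,i}$. Then \eqref{local} is equivalent to
\begin{equation}\label{matrix}
(\log D)_{z\bar z}=\sum_{i=1}^{k-1}e^{u_i}(E_{ii}-E_{i+1,i+1}),
\end{equation}
because a traceless diagonal matrix is determined by the differences of its consecutive entries.

Let $\tilde N_+$ be the group of unipotent upper-triangular matrices. By the Gram--Schmidt process, every $g\in SL(k,\C)$ factors uniquely and smoothly as
\begin{equation}\label{GS}
g=\kappa\,\ba(g)\,T,\qquad \kappa\in SU(k),\quad \ba(g)\in\tilde A,\quad T\in\tilde N_+ .
\end{equation}
Since $g^\dag g=T^\dag\ba(g)^2T$, the matrices $g^\dag g$ and $\ba(g)^2$ have the same leading principal minors. Taking the columns in the opposite order gives a unique factorization $g=\kappa B$ with $\kappa\in SU(k)$ and $B\in\tilde A\tilde N$.

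For $f:\Omega\to\C^k$, let $W(f)=(f,\partial_zf,\dots,\partial_z^{k-1}f)$ be its Wronskian matrix. If a matrix function $X$ satisfies $X_z=X(E+\text{diagonal})$, then by induction $\partial_z^j(Xe_1)$ equals $Xe_{j+1}$ plus a combination of $Xe_1,\dots,Xe_j$, for $j<k$. That is,
\begin{equation}\label{obs}
X_z=X(E+\text{diagonal})\quad\Longrightarrow\quad W(Xe_1)\in X\tilde N_+ .
\end{equation}

\begin{lemma}\label{curve}
If $f:\Omega\to\C^k$ is holomorphic and $\det W(f)=1$, then
\[
D(u)=\ba(W(f))^2
\]
defines a solution $u$ to \eqref{local} on $\Omega$. Every smooth solution on $\Omega$ arises in this way, and it determines $f$ up to a constant factor in $SU(k)$.
\end{lemma}

\begin{proof}
For any smooth $u$, consider the linear system
\begin{equation}\label{lax}
F_z=FP,\quad F_{\bar z}=FQ,\qquad\text{where}\quad P=E+D^{-1}D_z,\quad Q=-D^{-1}E^tD.
\end{equation}
Its integrability condition is $P_{\bar z}-Q_z=[P,Q]$. Since $Q=-\sum e^{u_i}E_{i,i+1}$, we have $[D^{-1}D_z,Q]=-Q_z$ and $[E,Q]=\sum e^{u_i}(E_{ii}-E_{i+1,i+1})$. So the integrability condition is \eqref{matrix}.

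Let $u$ be a solution. As $\Omega$ is simply connected, \eqref{lax} has a solution $F$ equal to $D^{1/2}$ at a base point. We have $\det F=1$, because $P$ and $Q$ are traceless. The Hermitian matrices $F^\dag F$ and $D$ both satisfy $X_z=Q^\dag X+XP$, and hence also $X_{\bar z}=P^\dag X+XQ$. They agree at the base point, so $F^\dag F=D$ everywhere, and $\ba(F)^2=D$. The column $f=Fe_1$ is holomorphic since $Qe_1=0$. By \eqref{obs}, $\det W(f)=1$ and $\ba(W(f))^2=D$.

Conversely, given $f$, use \eqref{GS} to write $W=W(f)=FT$ with $F=\kappa\,\ba(W)$, so that $F^\dag F=D$ and $Fe_1=f$. We have $W_{\bar z}=0$, and $W^{-1}W_z-E$ vanishes outside its last column. Therefore $Q_1=F^{-1}F_{\bar z}$ is strictly upper-triangular, and $P_1=F^{-1}F_z$ is $E$ plus an upper-triangular matrix. Differentiating $F^\dag F=D$ gives
\[
P_1=D^{-1}D_z-D^{-1}Q_1^\dag D.
\]
Comparing strictly lower-triangular parts, we get $-D^{-1}Q_1^\dag D=E$. Hence $P_1=P$ and $Q_1=Q$. Thus \eqref{lax} has an invertible solution, and \eqref{matrix} holds.

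Finally, if $f$ and $\hat f$ give the same $u$, then $F$ and $\hat F$ both solve \eqref{lax}, so $\hat FF^{-1}$ is constant. It lies in $SU(k)$ because $\hat F^\dag\hat F=F^\dag F$.
\end{proof}

We call $f$ a \emph{curve of} $u$. Since $|f|^2=d_1$, the first entry of \eqref{matrix} gives
\begin{equation}\label{pluecker}
\Delta\log|f|^2=4e^{u_1}.
\end{equation}
By a \emph{power sum} we mean a finite sum $\sum c_bz^b$ on $\Omega$, with $b\in\R$ and $c_b\in\C$.

\begin{lemma}\label{growth}
Let $u$ solve \eqref{local} on $\C^*$ with $\int e^{u_1}\,dx<\infty$, and let $f$ be a curve of $u$. Then the components of $f$ are power sums.
\end{lemma}

\begin{proof}
Continuing $f$ once around the origin gives another curve of $u$, which is $Mf$ for some $M\in SU(k)$. After multiplying $f$ by an element of $SU(k)$, we may assume that $M$ is diagonal. Then $f_j=z^{s_j}\phi_j$, with $s_j\in\R$ and $\phi_j$ holomorphic on $\C^*$.

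Consider the potential
\[
v(z)=\frac2\pi\int_{\C}\log\frac{|z-w|}{1+|w|}\;e^{u_1(w)}\,d^2w,\qquad z\in\C^*.
\]
For $z$ in a compact subset of $\C^*$, the kernel is bounded for $w$ near $0$ and near $\infty$. So $v$ is well defined and smooth, and $\Delta v=4e^{u_1}$ on $\C^*$. By \eqref{pluecker}, $\log|f|^2-v$ is harmonic on $\C^*$. It therefore equals $2\operatorname{Re}h+c\log|z|$, with $h$ holomorphic on $\C^*$ and $c\in\R$. The inequality $|z-w|\le(1+|z|)(1+|w|)$ now gives
\[
|e^{-h}f|^2=|z|^ce^{v}\le|z|^c(1+|z|)^m,\qquad m=\frac2\pi\int e^{u_1}\,dx .
\]
Hence each $e^{-h}\phi_j$ has at most poles at $0$ and $\infty$, and is a Laurent polynomial. So the components of $e^{-h}f$ are power sums.

It remains to show that $h$ is constant. The function
\[
e^{-kh}=e^{-kh}\det W(f)=\det W(e^{-h}f)
\]
is a single-valued power sum, hence a Laurent polynomial. It has no zero in $\C^*$, so it is a monomial. It has a single-valued logarithm, so its degree is $0$.
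\end{proof}

\begin{lemma}\label{wronski}
If the components of $f$ are power sums and $\det W(f)=1$, then
\[
f=g\,(z^{b_1},\dots,z^{b_k})^t
\]
for some $g\in GL(k,\C)$ and real numbers $b_1<\dots<b_k$ with $\sum b_j=\binom k2$.
\end{lemma}

\begin{proof}
The components of $f$ are linearly independent. By Gaussian elimination, their span has a basis $p_1,\dots,p_k$ with lowest exponents $b_1<\dots<b_k$. Let $b_j'$ be the highest exponent of $p_j$. If $b_i'=b_j'$ for some $i<j$, then subtracting a multiple of $p_j$ from $p_i$ lowers $b_i'$ and keeps $b_i$. Only finitely many exponents occur in $f$, so after finitely many such steps the $b_j'$ are distinct too.

Expand $\det W(p_1,\dots,p_k)$ by multilinearity and Vandermonde's formula
\[
\det W(z^{s_1},\dots,z^{s_k})=z^{s_1+\dots+s_k-\binom k2}\prod_{i<j}(s_j-s_i).
\]
Its lowest exponent is $\sum b_j-\binom k2$ and its highest is $\sum b_j'-\binom k2$. It is a nonzero constant, so both are $0$. Since $b_j\le b_j'$, we get $b_j=b_j'$ for every $j$. Thus each $p_j$ is a monomial.
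\end{proof}

We now normalize these monomial curves. Given $\gamma_1,\dots,\gamma_{k-1}>-1$, let $Y=\diag(y_1,\dots,y_k)$ be the traceless matrix with $y_{i+1}-y_i=\gamma_i$, and put
\[
\Psi=\Phi\,z^Y,\qquad \nu=\Psi e_1,\qquad g_\Gamma=e^{2\pi\ii Y}\in SU(k).
\]
By its definition, $\tilde N_\Gamma$ is the centralizer of $g_\Gamma$ in $\tilde N$; in particular it is a group. Formula \eqref{Phi} gives $\partial_z\Phi_{ij}=z^{\gamma_j}\Phi_{i,j+1}$ for $i>j$. Thus
\begin{equation}\label{ode}
\Phi_z=\Phi\,\zeta\quad\text{with}\quad\zeta=\sum_{j=1}^{k-1}z^{\gamma_j}E_{j+1,j},\qquad\text{and}\quad\Phi\to I\ \text{ as }|z|\to0.
\end{equation}
It follows that $\Psi_z=\Psi(E+Y/z)$, so $W(\nu)\in\Psi\tilde N_+$ by \eqref{obs}. In particular $\det W(\nu)=1$.

The component $\nu_i$ is a positive multiple of $z^{\beta_i}$, where $\beta_i=y_i+i-1$. These exponents are characterized by
\begin{equation}\label{beta}
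\beta_{i+1}-\beta_i=\gamma_i+1,\qquad \sum_i\beta_i=\binom k2 .
\end{equation}
For $B\in\tilde A\tilde N$, the $i$th diagonal entry of $\ba(B\Phi)^2$ is $R_i/R_{i-1}$. So \eqref{uB} says that
\begin{equation}\label{DB}
D(u^B)=\ba(B\Phi)^2\,|z|^{2Y}=\ba(B\Psi)^2=\ba(W(B\nu))^2 .
\end{equation}
By Lemma \ref{curve}, $u^B$ solves \eqref{local} on $\Omega$, and $B\nu$ is a curve of $u^B$.

\begin{proof}[Proof of Theorem \ref{thmA}]
\emph{Step 1: the map $B\mapsto u^B$ is injective on $\tilde A\tilde N$.} If $u^{B'}=u^B$, then $B'\nu=\kappa B\nu$ for some $\kappa\in SU(k)$. The components of $\nu$ are linearly independent, so $B'=\kappa B$. This factorization is unique, so $B'=B$.

\smallskip
\emph{Step 2: $u^B$ is single-valued on $\C^*$ if and only if $B\in\tilde A\tilde N_\Gamma$.} One turn around the origin changes $B\nu$ to $Bg_\Gamma\nu=g_\Gamma B'\nu$, where $B'=g_\Gamma^{-1}Bg_\Gamma\in\tilde A\tilde N$. So it changes $u^B$ to $u^{B'}$. By Step 1, $u^B$ is single-valued exactly when $B$ commutes with $g_\Gamma$.

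\smallskip
\emph{Step 3: for $B\in\tilde A\tilde N_\Gamma$, $u^B$ solves \eqref{toda}.} Write $u=u^B$. Since $\Phi\to I$, we have $u_i=2\gamma_i\log|z|+O(1)$ near $0$. Hence the $e^{u_j}$ belong to $L^p$ on the unit disc for some $p>1$, and their Newtonian potentials $q_j$ over that disc, with $\Delta q_j=e^{u_j}$, are bounded there. The function $u_i-2\gamma_i\log|z|+4\sum_ja_{ij}q_j$ is bounded and harmonic on the punctured disc, so it is harmonic on the disc. This proves the equation in \eqref{toda}.

For integrability at infinity, let $m_i(r)$ be the mean of $\log R_i$ over $|z|=r$. Summing the first $i$ diagonal entries of \eqref{matrix} gives $\Delta\log R_i=4e^{u_i}$ on $\C^*$. Therefore
\[
r\,m_i'(r)-m_i'(1)=\frac2\pi\int_{1<|z|<r}e^{u_i}\,dx .
\]
If the right side were unbounded, then $m_i(r)/\log r$ would tend to $+\infty$. This is impossible, because $R_i$ grows at most polynomially.

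\smallskip
\emph{Step 4: every solution $u$ to \eqref{toda} is of this form.} Apply Lemmas \ref{growth} and \ref{wronski} to a curve $f$ of $u$, and set $\hat\gamma_i=b_{i+1}-b_i-1>-1$. By \eqref{beta}, $f=g\hat\nu$ for a constant matrix $g$, where $\hat\nu$ is the vector $\nu$ formed with $\hat\gamma$. Taking Wronskians gives $\det g=1$, so $g=\kappa B$ with $\kappa\in SU(k)$ and $B\in\tilde A\tilde N$. Thus $u$ is the function $u^B$ formed with $\hat\gamma$. It is single-valued, so by Steps 2 and 3 it solves \eqref{toda} with sources $4\pi\hat\gamma_i\delta_0$. Hence $\hat\gamma=\gamma$, and $B\in\tilde A\tilde N_\Gamma$ by Step 2.
\end{proof}

\section{Reduction of types $C_n$ and $B_n$ to type $A_{k-1}$}\label{secred}

From now on $k=2n+\epsilon$, and the $\gamma_i$ satisfy \eqref{symgamma}. Call $\tilde u=(\tilde u_1,\dots,\tilde u_{k-1})$ \emph{symmetric} if $\tilde u_i=\tilde u_{k-i}$ for all $i$.

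\begin{lemma}\label{fold}
The substitution
\[
\tilde u_i=\tilde u_{k-i}=u_i+\epsilon\,\delta_{in}\log2,\qquad 1\le i\le n,
\]
is a bijection between the solutions $u$ to \eqref{toda} of type $C_n$ or $B_n$ and the symmetric solutions $\tilde u$ to \eqref{toda} of type $A_{k-1}$.
\end{lemma}

\begin{proof}
For symmetric $\tilde u$, equations $i$ and $k-i$ coincide, so we need only consider $i\le n$. The sum in equation $i$ is $2e^{\tilde u_i}-e^{\tilde u_{i-1}}-e^{\tilde u_{i+1}}$, where a term with index $0$ is omitted.

If $k=2n$, then $\tilde u_{n+1}=u_{n-1}$, and the $n$th sum is $2e^{u_n}-2e^{u_{n-1}}$. This is the last row of $C_n$. If $k=2n+1$, then $e^{\tilde u_n}=e^{\tilde u_{n+1}}=2e^{u_n}$. The sums for $i=n-1$ and $i=n$ are then $2e^{u_{n-1}}-e^{u_{n-2}}-2e^{u_n}$ and $2e^{u_n}-e^{u_{n-1}}$. These are the last two rows of $B_n$. The other rows, the sources and the finiteness of the integrals are unaffected.
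\end{proof}

\section{Finding the symmetric solutions}\label{secsym}

The group $G$ is the fixed point set of the automorphism
\[
\theta(g)=J^{-1}(g^t)^{-1}J
\]
of $SL(k,\C)$. Since $J$ is real, orthogonal and antidiagonal, $\theta$ preserves each of $SU(k)$, $\tilde A$, $\tilde N$ and $\tilde N_+$. The uniqueness in \eqref{GS} therefore gives
\begin{equation}\label{atheta}
\ba(\theta(g))=\theta(\ba(g)).
\end{equation}

\begin{proposition}\label{equiv}
For $B\in\tilde A\tilde N$ we have $u_i^{\theta(B)}=u_{k-i}^B$. Consequently, $u^B$ is symmetric if and only if $B\in AN$.
\end{proposition}

\begin{proof}
The differential $X\mapsto-J^{-1}X^tJ$ of $\theta$ sends $E_{ij}$ to $-(-1)^{i+j}E_{k+1-j,\,k+1-i}$. By \eqref{symgamma}, it fixes $\zeta$ and $Y$. So $\theta(\Phi)$ also satisfies \eqref{ode}. Then $\theta(\Phi)\Phi^{-1}$ is constant with limit $I$, whence $\theta(\Phi)=\Phi$ and $\theta(\Psi)=\Psi$. Now \eqref{DB} and \eqref{atheta} give
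\[
D(u^{\theta(B)})=\ba(\theta(B\Psi))^2=\theta(D(u^B)).
\]
Since $\theta(\diag(d_1,\dots,d_k))=\diag(d_k^{-1},\dots,d_1^{-1})$, taking ratios of consecutive entries proves the first assertion.

The map $B\mapsto u^B$ is injective, so $u^B$ is symmetric if and only if $\theta(B)=B$. Write $B=\Lambda C$ with $\Lambda\in\tilde A$ and $C\in\tilde N$. These factors are unique, so $\theta$ fixes $B$ if and only if it fixes both of them.
\end{proof}

\section{The subgroup $N_\Gamma$ and the solution space}\label{secN}

Let $\mathfrak g$ be the Lie algebra of $G$. Its diagonal matrices form a Cartan subalgebra, with simple roots $\tau_i(\diag(h_1,\dots,h_k))=h_i-h_{i+1}$ for $1\le i\le n$. In both types the set $\Delta^+$ of positive roots has $n^2$ elements, and $N$ has Lie algebra $\mathfrak n=\bigoplus_{\tau\in\Delta^+}\mathfrak g_{-\tau}$. For $\tau=\sum m_i\tau_i$ put $\tau(\Gamma)=\sum m_i\gamma_i$, and let
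\[
\Delta_\Gamma=\{\tau\in\Delta^+\mid\tau(\Gamma)\in\Z\}.
\]

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{thmA} and Proposition \ref{equiv}, the symmetric solutions of type $A_{k-1}$ correspond bijectively to $\tilde A\tilde N_\Gamma\cap AN=AN_\Gamma$. Lemma \ref{fold} turns them into the solutions of type $C_n$ or $B_n$ and gives \eqref{formula}.

The group $N_\Gamma$ is the centralizer of $g_\Gamma$ in $N$. Since $\tau_i(Y)=-\gamma_i$, conjugation by $g_\Gamma$ acts on $\mathfrak g_{-\tau}$ by the scalar $e^{2\pi\ii\tau(\Gamma)}$. The map $\exp:\mathfrak n\to N$ is a diffeomorphism that commutes with this conjugation. Hence
\[
N_\Gamma=\exp\Big(\bigoplus_{\tau\in\Delta_\Gamma}\mathfrak g_{-\tau}\Big),\qquad \dim_\R AN_\Gamma=n+2|\Delta_\Gamma|.
\]
In particular, $N_\Gamma$ is the group defined in \cite[Section 6]{Nie}. If all the $\gamma_i$ are integers, then $\Delta_\Gamma=\Delta^+$, so $N_\Gamma=N$ and the dimension is $2n^2+n$.
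\end{proof}

\begin{remark}
In \cite{Nie} the solutions are written in terms of $U_1$, where $u_i=\sum_ja_{ij}U_j$. Inverting the Cartan matrix gives $U_1=u_1+\dots+u_{n-1}+\frac{1+\epsilon}2u_n$. With $D(\tilde u)=\diag(d_1,\dots,d_k)$ and $d_k=d_1^{-1}$, this says $U_1+\epsilon\log2=\frac12\sum_i\tilde u_i=-\log d_1$. We recover the formula of that paper,
\begin{equation}\label{U1}
e^{-U_1}=2^\epsilon\,|\Lambda C\nu|^2 .
\end{equation}
Moreover, for $B=\Lambda C$ the matrix $(\partial_{\bar z}^{\,i}\partial_z^{\,j}d_1)_{0\le i,j<k}$ equals $W(\nu)^\dag B^\dag B\,W(\nu)$. So $B^\dag B$, and with it $B$, is a smooth function of finitely many derivatives of $u$ at one point. The parametrization is thus a homeomorphism for the $C^\infty_{\rm loc}(\C^*)$ topology.
\end{remark}

\appendix
\section{An example of type $C_2$}

Take $\gamma_1=\frac12$ and $\gamma_2=-\frac12$. Then $k=4$, $(\mu_1,\mu_2,\mu_3)=(\frac32,\frac12,\frac32)$, and
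\[
Y=\tfrac14\diag(-1,1,-1,1),\qquad
\nu=z^{-1/4}\big(1,\ \tfrac23z^{3/2},\ z^2,\ \tfrac2{21}z^{7/2}\big)^t.
\]
Among the positive roots $\tau_1$, $\tau_2$, $\tau_1+\tau_2$ and $2\tau_1+\tau_2$, only $\tau_1+\tau_2$ lies in $\Delta_\Gamma$. Thus
\[
\Lambda=\diag(\lambda_1,\lambda_2,\lambda_2^{-1},\lambda_1^{-1}),\qquad C=I+c\,(E_{31}-E_{42}),
\]
with $\lambda_1,\lambda_2>0$ and $c\in\C$. By \eqref{U1}, all the solutions are given by
\[
e^{-U_1}=|z|^{-1/2}\Big(\lambda_1^2+\frac{4\lambda_2^2}{9}|z|^3+\frac{|z^2+c|^2}{\lambda_2^2}+\frac{4|z|^3|z^2-7c|^2}{441\lambda_1^2}\Big),
\]
together with $e^{u_1}=-U_{1,z\bar z}$ and $u_2=2(U_1-u_1)$.

\begin{thebibliography}{KLNW}

\bibitem[BM]{BM} H. Brezis and F. Merle, \emph{Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions}, Comm. Partial Differential Equations \textbf{16} (1991), 1223--1253.

\bibitem[CL]{CL} W. Chen and C. Li, \emph{Classification of solutions of some nonlinear elliptic equations}, Duke Math. J. \textbf{63} (1991), 615--622.

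\bibitem[E]{E} A. Eremenko, \emph{A Toda lattice in dimension 2 and Nevanlinna theory}, J. Math. Phys. Anal. Geom. \textbf{3} (2007), 39--46.

\bibitem[HA]{HA} C. Hermoso and J. G. Alc\'azar, \emph{Nonzero constant Wronskians of polynomials and Laurent polynomials, and geometric consequences}, arXiv:2410.18867.

\bibitem[JW]{JW} J. Jost and G. Wang, \emph{Classification of solutions of a Toda system in $\R^2$}, Int. Math. Res. Not. (2002), no. 6, 277--290.

\bibitem[KLNW]{KLNW} D. Karmakar, C.-S. Lin, Z. Nie and J. Wei, \emph{Total masses of solutions to general Toda systems with singular sources}, arXiv:1605.07759.

\bibitem[LS]{LS} A. N. Leznov and M. V. Saveliev, \emph{Group-theoretical methods for integration of nonlinear dynamical systems}, Progress in Physics, vol. 15, Birkh\"auser, Basel, 1992.

\bibitem[LMN+]{LMN} F. Li, J. Mu, Z. Nie, Y. Shi, C. Wei and B. Xu, \emph{Conical singularities of Toda solutions with one finite-energy component and classification on the punctured plane}, arXiv:2611.11919.

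\bibitem[LNW]{LNW} C.-S. Lin, Z. Nie and J. Wei, \emph{Classification of solutions to general Toda systems with singular sources}, preprint, 2016 (an earlier version of arXiv:1605.07759).

\bibitem[LWY]{LWY} C.-S. Lin, J. Wei and D. Ye, \emph{Classification and nondegeneracy of $SU(n+1)$ Toda system with singular sources}, Invent. Math. \textbf{190} (2012), 169--207.

\bibitem[Mu]{Mu} J. Mu, thesis, 2024, as cited in \cite{LMN,Z}.

\bibitem[MSSX]{MSSX} J. Mu, Y. Shi, T. Sun and B. Xu, \emph{Classifying solutions of $SU(n+1)$ Toda system around a singular source}, Proc. Amer. Math. Soc. \textbf{152} (2024), 2585--2600.

\bibitem[Nie]{Nie} Z. Nie, \emph{Classification of solutions to Toda systems of types $C$ and $B$ with singular sources}, Calc. Var. Partial Differential Equations \textbf{55} (2016); arXiv:1508.06188.

\bibitem[Z]{Z} G. Zhao, \emph{Classification of solutions with polynomial energy growth for the $SU(n+1)$ Toda system on the punctured complex plane}, arXiv:2504.09045.

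\end{thebibliography}

\end{document}
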